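# Residual Resistance in a 2DES with Coulomb Electrostatics: A Universal Law and Its Limit of Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the residual conductance of a two-dimensional electron system with absolute negative conductivity, for an arbitrary N-shaped characteristic and nonlocal Coulomb electrostatics. In a strip of any width $L$, every stable state with straight domain walls has one wall and a differential conductivity not exceeding $-\kappa D/4L$, where $\kappa$ is the permittivity and $D$ the diffusion coefficient. This bound is sharp. In wide strips the whole residual $I(V)$ curve is independent of the shape of the characteristic. It ends in a transverse instability at a current proportional to $L^{-2/3}$, which we find with its coefficient.

## I. Introduction

Under microwave irradiation, the dissipative resistance of a two-dimensional electron system (2DES) nearly vanishes in certain ranges of magnetic field [1]. The usual explanation is that a negative conductivity breaks the sample into domains with fields $\pm E_0$ [2].

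Volkov and Pavlovskii [3] calculated the conductance that remains in such a state and found it negative and exponentially small in $L$. They used a local relation between field and charge, which they noted does not fit real samples. Dorozhkin, Dmitriev and Mirlin [4] suggested that the exponential is an artefact of this relation.

The closest earlier work is by Dmitriev, Khodas, Mirlin and Polyakov [5]. They solved the Coulomb problem exactly for the characteristic $j\propto-\sin(\pi E/E_0)$ and obtained a residual conductivity proportional to $-1/L$. They expected, without a derivation, that the shape of the characteristic is unimportant. They checked the transverse stability of the domain state numerically for $L/\pi\lambda<40$, where $\lambda$ is the wall width, and left open the boundary of its global stability.

We treat an arbitrary N-shaped characteristic and perturbations in both directions. We call a state *planar* if it does not vary along the strip. Our results are as follows.

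1. For any $L$, a stable nonuniform planar state has a single wall, and
$$L\frac{dj}{dV}\le-\frac{\kappa D}{4L}.\tag{1}$$

2. For $L\gg\lambda$ its current is
$$j\simeq-\frac{\kappa DE_0}{2\pi L}\tan\frac{\pi V}{2E_0L}.\tag{2}$$
For the sine characteristic this is the large-$L$ limit of the solution in Ref. [5]. We prove that it is universal.

3. Let $\sigma_d$ be the differential conductivity at $E_0$ and $\lambda=\kappa D/2\pi\sigma_d$. The state (2) is unstable when $|j|$ exceeds
$$j_c\simeq3\sigma_dE_0\,(\pi\lambda/4L)^{2/3}.\tag{3}$$
Below $j_c$ it is stable at all wavelengths large compared with $\lambda$. Shorter waves are decided by a condition independent of $L$ and $V$, which we prove for the sine characteristic.

4. For $0.955<|V|/E_0L<1$, no planar state of a sufficiently wide strip is globally stable.

We also show that the exponentially small conductance of Ref. [3] belongs to a state that is unstable in its own model.

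## II. Model

As in Refs. [4,5], the Corbino disc is represented by a strip $0<x<L$, infinite along $y$, between two metal plates perpendicular to it. The excess charge density $\rho$ vanishes at the contacts. The dissipative current is
$$\mathbf j=\sigma(|\mathbf E|)\mathbf E-D\nabla\rho .\tag{4}$$
We take $D$ and the Hall coefficients to be constant, so the Hall currents are divergence free. We subtract the linear part of the potential and expand the rest in harmonics $\sin(n\pi x/L)e^{iqy}$. Each harmonic obeys $\rho=(\kappa/2\pi)|\nabla|\varphi$, where $|\nabla|$ is the modulus of the wave vector.

We measure lengths in $L/\pi$, fields in $E_0$ and conductivities in $\sigma_d$, and put
$$u=\frac{E_x}{E_0},\quad J=\frac{j}{\sigma_dE_0},\quad v=\frac{V}{E_0L},\quad \delta=1-|v|,\quad \varepsilon=\frac{\pi\lambda}{L}.$$
The characteristic $f(u)=\sigma(u)u$ is smooth and odd. By *N-shaped* we mean that $f'(0)<0$, $f<0$ on $(0,1)$, $f(1)=0$, $f'(1)=1$, and $c\le f'\le C$ for $u\ge1$. Here and below $c,C$ are positive constants independent of $\varepsilon$. The characteristic of Ref. [3] is of this type. So is the sine characteristic, continued as an increasing function beyond $u=5/4$.

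A planar state obeys
$$\varepsilon\Lambda u+f(u)=J,\qquad \frac1\pi\int_0^\pi u\,dx=v,\tag{5}$$
where $\Lambda\cos nx=n\cos nx$. The dynamics has the Lyapunov functional [5,6]
$$G=\int W(|\mathbf E|)+\frac\varepsilon2\langle\mathbf E,|\nabla|\mathbf E\rangle,\qquad W(u)=\int_1^uf\ge0,\tag{6}$$
taken per unit length of the strip. Brackets and norms are those of $L^2$.

Consider a perturbation $\psi(x)e^{iqy}$ of the potential at fixed voltage, so that $\psi(0)=\psi(\pi)=0$. The continuity equation gives $|\nabla|\partial_t\psi\propto-\mathcal H\psi$, where $\mathcal H$ is the Hessian of $G$. Its quadratic form is
$$Q_q[\psi]=\langle\psi',A\psi'\rangle+\varepsilon\langle\psi,F\psi\rangle+q^2\!\int\sigma(u)\psi^2dx,\qquad A=\varepsilon\Lambda+f'(u).\tag{7}$$
Here $F=(p^2+q^2)^{3/2}-p^3$ and $p\sin nx=n\sin nx$. Since $0\le dF/dp\le3q^2/2$,
$$q^3\le F\le q^3+\tfrac32q^2p.\tag{8}$$
A state is *stable* if $Q_q[\psi]>0$ for all $q\ge0$ and $\psi\ne0$.

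We shall need the kernel of $\Lambda$. Put $k(s)=1/[4\pi\sin^2(s/2)]$ and $k_\pm=k(x\pm x')$, so that $k_->k_+$ inside the strip. Then
$$\Lambda\eta(x)=\int_0^\pi(k_-+k_+)[\eta(x)-\eta(x')]\,dx',\qquad p=\Lambda+2K_+,\tag{9}$$
where $K_+$ is the integral operator with kernel $k_+$. This operator is strictly positive, because
$$k_+=\frac1\pi\sum_{m\ge0}\int_0^\infty t\,e^{-2\pi mt}\left[e^{-tx}e^{-tx'}+e^{-t(\pi-x)}e^{-t(\pi-x')}\right]dt .$$

Let $A_D=\varepsilon p+f'(u)$ and $w=u'$. Differentiating (5) gives
$$A_Dw=0,\qquad Aw=-2\varepsilon K_+w.\tag{10}$$
If $u$ is increasing and nonconstant, the maximum principle gives $w>0$ in $(0,\pi)$. For $\chi$ supported inside the strip, (9) and (10) then yield
$$\langle\chi,A_D\chi\rangle=\frac\varepsilon2\iint(k_--k_+)\,w(x)w(x')\left[\frac{\chi(x)}{w(x)}-\frac{\chi(x')}{w(x')}\right]^2\ge0.\tag{11}$$

## III. The Corbino disc

### A. A bound for any width

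**Theorem 1.** *For any $f$ and $\varepsilon$, a nonuniform planar state that is stable at $q=0$ is monotone. With $\bar x=\int xw/\int w$,*
$$\frac{dJ}{dv}\le-\frac{\varepsilon}{2\sin^2\bar x}\le-\frac\varepsilon2.\tag{12}$$

The monotonicity statement is related to results of Ref. [7] for the local problem and of Ref. [8] for constrained minimizers of nonlocal ones.

*Proof.* Suppose that $w=w_1-w_2$ has nonzero positive and negative parts. By (10), $A_Dw_1=A_Dw_2$. All four matrix elements $\langle w_i,A_Dw_j\rangle$ therefore equal
$$-\varepsilon\iint(k_--k_+)w_1(x)w_2(x')<0 .$$
Thus $A_D\le0$ on the span of $w_1,w_2$, and $A=A_D-2\varepsilon K_+$ is negative definite there. The span contains a function of zero mean. Taking it as $\psi'$ gives $Q_0<0$.

Now let $u$ be monotone and stable at $q=0$. The function $\eta_*=\partial u/\partial v$ has mean 1 and satisfies $A\eta_*=dJ/dv$. It therefore minimizes $\langle\eta,A\eta\rangle$ among functions of mean 1:
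$$\pi\frac{dJ}{dv}=\min_{\int\eta=\pi}\langle\eta,A\eta\rangle.\tag{13}$$
Insert $\eta=\pi w/\int w$ and use (10) and the convexity of $k$:
$$\frac{dJ}{dv}\le-2\pi\varepsilon\frac{\langle w,K_+w\rangle}{(\int w)^2}\le-2\pi\varepsilon\,k(2\bar x).\qquad\square$$

In dimensional units (12) gives (1).

### B. The wall in a wide strip

By reflection we take $u$ increasing. At its extrema (5) gives $f(u(\pi))<J<f(u(0))$, which bounds $u$ and $J$ by constants depending only on $f$. Elliptic regularity then bounds all derivatives of $u$ with respect to $x/\varepsilon$.

Let $u(x_0)=0$, $d=|x-x_0|$ and $\ell=\min(x_0,\pi-x_0)$. In this subsection $\varepsilon/\ell\to0$. The symmetry $u(x)\to-u(\pi-x)$ allows us to assume $x_0=\ell$ when convenient.

**Lemma 1.**
$$f(u)=J+O\!\left(\frac{\varepsilon}{\varepsilon+d}\right),\qquad u=\operatorname{sgn}(x-x_0)+O\!\left(\frac\varepsilon\ell+\frac{\varepsilon}{\varepsilon+d}\right),\tag{14}$$
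$$J=-\frac\varepsilon\pi\cot x_0+O\!\left(\frac{\varepsilon^2}{\ell^2}\ln\frac\ell\varepsilon\right).\tag{15}$$

*Proof.* Let $\chi$ be a smooth bump of unit height and width $r$. Then $\int|\Lambda\chi|\le C$ and $\langle\chi,p\chi\rangle\le C$. This has two consequences.

(a) Multiplying (5) by $\chi$ shows that every interval of length $r$ contains a point where $|f(u)-J|\le C\varepsilon/r$.

(b) Choose $u_1>0$ with $f'\le f'(0)/2$ on $[-u_1,u_1]$. By (11), the interval where $|u|\le u_1$ has length at most $C\varepsilon$.

Next take a smooth $g$, equal to 1 for $d\le\ell/2$ and to 0 for $d\ge3\ell/4$, and monotone in between. Multiply (5) by $gw$ and use
$$\Lambda u=\frac1{2\pi}\,\mathrm{p.v.}\!\int_0^\pi\left[\cot\frac{x-x'}2-\cot\frac{x+x'}2\right]w(x')\,dx'.$$
Symmetrizing in $x,x'$ gives the Pohozaev-type identity
$$\int g'\,[W(u)-Ju]\,dx=\varepsilon\iint S\,w(x)w(x'),\tag{16}$$
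$$4\pi S=[g(x)-g(x')]\cot\frac{x-x'}2-[g(x)+g(x')]\cot\frac{x+x'}2 .$$
We have $|S|\le C/\ell$. The left side of (16) is the average of $W-Ju$ over the left window, where $g'>0$, minus its average over the right window.

Put $\tau=C\varepsilon/\ell$ and suppose $J<-2\tau$. By (a), on each side of the left window there is a point with $u<0$ and $|f(u)-J|\le\tau$. At these points $f(u)<0$, so $u<-1$. By monotonicity, $u<-1$ and $|f(u)|\le|J|+\tau$ throughout that window. There $W\le(|J|+\tau)(|u|-1)$, and hence $W-Ju\le-|J|+C\tau$. In the right window $W-Ju\ge0$. So (16) gives $|J|\le C\varepsilon/\ell$. Positive $J$ is treated by symmetry.

For $x>x_0+C\varepsilon$, apply (a) and (b) to the interval $(x_0+d/2,x)$. It contains a point where $u$ is close to 1 and $f(u)\ge J-C\varepsilon/d$. Since $f$ increases from there on,
$$J-C\varepsilon/d\le f(u(x))\le f(u(\pi))<J .$$
The left side of the wall is similar. This proves (14).

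It also shows that $\int w=2+O(\varepsilon/\ell)$, and that the integral of $w$ beyond distance $d$ from the wall is at most $C\varepsilon/(\varepsilon+d)$. The left side of (16) is now $2J+O(\varepsilon^2/\ell^2)$. On the right, $S(x_0,x_0)=-\cot x_0/2\pi$ and
$$|S-S(x_0,x_0)|\le C[\min(d,\ell)+\min(d',\ell)]/\ell^2,$$
where $d'=|x'-x_0|$. Since $\int\min(d,\ell)\,w\le C\varepsilon\ln(\ell/\varepsilon)$, (15) follows. $\square$

Integrating (14) gives
$$v=1-2x_0/\pi+O(\varepsilon/\ell+\varepsilon|\ln\varepsilon|).\tag{17}$$
Moreover $u(x_0+\varepsilon X)$ converges locally to the isolated wall $U(X)$. This is the increasing solution of $|P|U+f(U)=0$ on the line, where $P=-i\partial_X$, with $U(0)=0$ and $U(\pm\infty)=\pm1$. It is unique [9], and therefore odd.

**Lemma 2.** *We have $w\le C\varepsilon/(\varepsilon^2+d^2)$ and*
$$\|K_+w\|\le C\ell^{-3/2},\qquad\langle w,K_+w\rangle=\frac{1+o(1)}{\pi\sin^2x_0}.\tag{18}$$

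*Proof.* With $a=3\varepsilon$, put
$$h=\sum_{n\ge1}e^{-an}\sin nx\sin nx_0=\frac{\sinh a\,\sin x\,\sin x_0}{2[\cosh a-\cos(x-x_0)][\cosh a-\cos(x+x_0)]}.$$
Then $ph=-\partial_ah\ge-h\coth a$. So $A_Dh>0$ wherever $f'(u)\ge1/2$, which by (14) holds outside a core $d\le C\varepsilon$.

In the core $w\le C/\varepsilon\le Mh$ for some constant $M$. A positive maximum of $w-Mh$ outside the core would give $A_D(w-Mh)>0$, contradicting (10). Hence, for $x_0=\ell$,
$$w\le Mh\le\frac{C\varepsilon\ell\sin x}{(\varepsilon^2+d^2)(x+\ell)^2}.$$

The part of $w$ with $d\le\ell/2$ contributes at most $C/(x+\ell)^2$ to $K_+w$. The remaining part has $\|w/\sin x\|\le C\varepsilon\ell^{-5/2}$, and the kernel $k_+\sin x'$ is bounded on $L^2$ by Hilbert's inequality. This proves the first estimate in (18).

The remaining part contributes $O(\varepsilon/\ell^3)$ to $\langle w,K_+w\rangle$. The rest of $w$ concentrates at $x_0$ with weight 2 and contributes $(4+o(1))k(2x_0)$. $\square$

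**Lemma 3.** *Write any $\eta$ as $\alpha w+\xi$ with $\int_{d<\varepsilon}\xi=0$, and put $N=\langle\xi,A\xi\rangle$. Then*
$$N\ge c\|\xi\|^2,\qquad N\ge(1-o(1))\int_{d>\sqrt\varepsilon}\xi^2,\tag{19}$$
$$\langle\eta,A\eta\rangle=(1+o(1))N-(1+o(1))\frac{2\varepsilon\alpha^2}{\pi\sin^2x_0}.\tag{20}$$

*Proof.* Take a sequence with $\varepsilon/\ell\to0$, $\|\xi\|=1$ and $N$ bounded. The functions $\sqrt\varepsilon\,\xi(x_0+\varepsilon X)$ are locally bounded in $H^{1/2}$, so a subsequence converges locally in $L^2$ to some $Z$. By (14), $1-f'(u)$ is uniformly small at large $|X|$. Fatou's lemma therefore gives
$$\liminf N\ge\langle Z,[\,|P|+f'(U)]Z\rangle+1-\|Z\|^2 .$$
By the analogue of (11) on the line, the first term is nonnegative and vanishes only for $Z\propto U'$. As $\int_{-1}^1Z=0$, it vanishes only for $Z=0$. So $\liminf N>0$, which is the first inequality in (19). The second follows from the first and from $1-\|Z\|^2\ge\limsup\int_{d>\sqrt\varepsilon}\xi^2$.

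Finally, by (10) and (18), the cross term in $\langle\eta,A\eta\rangle$ is at most
$$C\varepsilon\ell^{-3/2}|\alpha|\|\xi\|=o(1)\left(\|\xi\|^2+\varepsilon\alpha^2/\ell^2\right).$$
This gives (20). $\square$

### C. The residual current

We call a monotone solution with $\ell\ge\delta$ a *wall state*.

**Theorem 2.** *Fix $c_1>0$ and let $\delta\ge c_1\varepsilon^{1/3}$, $\varepsilon\to0$. The minimizer of $G$ among planar states is a wall state, and so is every stable planar state. Every wall state obeys*
$$J=-\frac\varepsilon\pi\tan\frac{\pi v}2+O\!\left(\frac{\varepsilon^2|\ln\varepsilon|}{\delta^3}\right),\qquad\frac{dJ}{dv}=-\frac{(1+o(1))\,\varepsilon}{2\cos^2(\pi v/2)}.\tag{21}$$

*Proof.* The first formula follows from (15) and (17). For the second, insert (20) in (13), where $\alpha=(\pi-\int\xi)/\int w$. Because $\varepsilon/\ell^2\to0$, the dependence of $\alpha$ on $\xi$ is absorbed by $N$. The minimum is then given to leading order by $\xi=0$, $\alpha=\pi/2$.

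A planar minimizer exists by the direct method, and it is monotone by the proof of Theorem 1. Comparison with a linear ramp of width $\varepsilon$ gives $G\le C\varepsilon|\ln\varepsilon|$. Since $W\ge c(|u|-1)^2$, we get $\ell=\pi\delta/2+O(|\varepsilon\ln\varepsilon|^{1/2})$. So the minimizer is a wall state.

Now consider any stable planar state. It is monotone or uniform. Suppose $|u|\le1-t$ on an interval of length $m\ge\varepsilon$, so that $\sigma(u)\le-ct$ there. A bump $\psi$ in this interval has
$$Q_q/\|\psi\|^2\le C/m^2+C\varepsilon q^3-ctq^2 .$$
Taking $q$ to be a small multiple of $t/\varepsilon$, we find that stability requires
$$m\le C\varepsilon t^{-3/2}.\tag{22}$$
Integrating $\min(\pi,C\varepsilon t^{-3/2})$ over $t$ gives $\int(1-|u|)_+dx\le C\varepsilon^{2/3}$.

Hence, if $\delta\ge K\varepsilon^{2/3}$ with a large constant $K$, then $u$ changes sign and $\ell\ge c\varepsilon^{2/3}$. Lemma 1 applies. If $x_0=\ell\le\pi/4$, then $J<0$, and $f(u(\pi))<J$ gives $0\le u\le1-c|J|$ on $(x_0,\pi)$. So (22), (15) and (17) imply
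$$|J|\le C\varepsilon^{2/3},\qquad\ell\ge c\varepsilon^{1/3},\qquad\ell=(1+o(1))\pi\delta/2 .\tag{23}$$
For $\ell>\pi/4$ these are immediate. Thus every stable planar state with $\delta\ge K\varepsilon^{2/3}$ is a wall state. $\square$

Equation (21) is (2). At $v=0$ it shows that the constant in (1) cannot be improved for any N-shaped characteristic.

### D. Transverse stability

In the wider domain the field is slightly below $E_0$, so the conductivity transverse to it is negative. This drives an undulation analogous to the Helfrich–Hurault instability of a dilated smectic. Define
$$J_c=3(\varepsilon/4)^{2/3},\qquad\delta_c=\frac{2\varepsilon}{\pi^2J_c}=\frac{2(16\varepsilon)^{1/3}}{3\pi^2}.\tag{24}$$
By (21), $|J|\simeq J_c$ at $\delta=\delta_c$.

Short waves will involve the isolated wall through the condition
$$\int[f'(U)\Psi'^2+\nu^2\sigma(U)\Psi^2]\,dX+\langle\Psi,(P^2+\nu^2)^{3/2}\Psi\rangle>0\quad\text{for all }\nu>0,\ \Psi\ne0.\tag{S}$$

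**Theorem 3.** *There are constants $K,c_0$, depending only on $f$, such that for any fixed $\theta>0$ and sufficiently small $\varepsilon$:*

*(a) if $K\varepsilon^{2/3}\le\delta\le(1-\theta)\delta_c$, no planar state is stable;*

*(b) if $\delta\ge(1+\theta)\delta_c$, every wall state has $Q_q>0$ for all $q\le c_0/\varepsilon$;*

*(c) if in addition (S) holds, every such state is stable.*

*Condition (S) holds for the sine characteristic.*

*Proof.* By (23) we need only consider wall states with $x_0=\ell\ge c\varepsilon^{1/3}$. For them (14) gives
$$\sigma(u)=J\operatorname{sgn}(x-x_0)+O\big(\varepsilon/(\varepsilon+d)\big).\tag{25}$$

*Part (a).* Here $J<0$, $|J|$ is of order $\varepsilon^{2/3}$, and $\ell$ is of order $\varepsilon^{1/3}$. Take
$$\psi=\frac{u-u(0)}{u(\pi)-u(0)}-1+\cos\frac x2,\qquad q=\frac{2|J|}{3\varepsilon}.$$
Then $\psi\to\cos(x/2)$ in $L^2$, and $\psi'$ is a multiple of $w$ minus $\frac12\sin(x/2)$. By (10), (14) and (18), $\langle\psi',A\psi'\rangle\le\pi/8+o(1)$.

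The sine coefficients of $\psi$ are $O(1/n)$ and $\|\psi'\|^2\le C/\varepsilon$, so $\langle\psi,p\psi\rangle\le C|\ln\varepsilon|$. Since $\varepsilon q^2|\ln\varepsilon|\to0$, Eqs. (7), (8) and (25) give
$$Q_q\le\frac\pi2\left(\frac14+\varepsilon q^3-|J|q^2\right)+o(1)=\frac\pi8\left(1-\frac{|J|^3}{J_c^3}\right)+o(1)<0 .$$

*Part (b).* Decompose $\psi'=\alpha w+\xi$ as in Lemma 3. Since $\int\psi'=0$, we have $|\alpha|\le C\|\xi\|$. Therefore $\sup\psi^2\le CN$ and $\langle\psi',A\psi'\rangle=(1+o(1))N$. By (8) and (25),
$$Q_q\ge(1-o(1))N+(\varepsilon q^3-|J|q^2)\|\psi\|^2-Cq^2\!\int\frac{\varepsilon\psi^2}{\varepsilon+d}\,dx.\tag{26}$$

First let $q\le\varepsilon^{-2/5}$. The last term is $O(\varepsilon^{1/5}|\ln\varepsilon|)N$. The region $d>\sqrt\varepsilon$ consists of two intervals shorter than $\pi$, and $\psi$ vanishes at one end of each. On them $\int\psi^2\le4\int\psi'^2$, and $\int w^2=O(\sqrt\varepsilon)$ by Lemma 2. With (19) this gives $\|\psi\|^2\le(4+o(1))N$. Also $\varepsilon q^3-|J|q^2\ge-|J|^3/4J_c^3$ for every $q$. Hence
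$$Q_q\ge\left(1-|J|^3/J_c^3-o(1)\right)N>0 .$$

Now let $\varepsilon^{-2/5}\le q\le c_0/\varepsilon$. Then $|J|=o(\varepsilon q)$. For a large constant $R$, the part of the last term in (26) with $d>R/q$ is at most $\varepsilon q^3\|\psi\|^2/4$. Put $r=(\varepsilon q^3)^{-1/2}$. For small $c_0$ we have $R/q\le r$ and $\varepsilon\ll r\ll1$.

Write $\psi=\alpha(u-u(0))+\Xi$ with $\Xi'=\xi$, and continue both terms by zero to $x<0$. For $d\le r$ we have $\Xi=\Xi(x_0)+O(\sqrt r\|\xi\|)$. In the range $r/2<d<r$, the function $u-u(0)$ is below $1/2$ on the left and above $3/2$ on the right. Averaging $\psi$ over these two intervals bounds both $\alpha$ and $\Xi(x_0)$:
$$\sup_{d\le r}\psi^2\le C\left(\|\psi\|^2/r+r\|\xi\|^2\right)=Cr\left(\varepsilon q^3\|\psi\|^2+\|\xi\|^2\right).$$
The part of the last term in (26) with $d\le R/q$ is therefore at most
$$C\sqrt{\varepsilon q}\,\ln(1+R/\varepsilon q)\left(\varepsilon q^3\|\psi\|^2+\|\xi\|^2\right).$$
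For small $c_0$ the positive terms dominate it, and $Q_q>0$.

*Part (c).* Put $\nu=\varepsilon q\ge c_0$. If $\nu$ exceeds the maxima of $|f'(u)|$ and $|\sigma(u)|$, positivity is immediate from (7). Otherwise, suppose that $Q_q\le0$ along a sequence $\varepsilon\to0$. Rescale $\psi$ to $\Psi(X)$, normalized in $H^1$. The sequence is bounded in $H^{3/2}$, so a subsequence converges locally in $H^1$.

The inequality $Q_q\le0$ implies
$$\int[(1-f'(u))\Psi'^2-\nu^2\sigma(u)\Psi^2]\,dX\ge\|\Psi'\|^2+\nu^3\|\Psi\|^2\ge c .$$
Both $1-f'(u)$ and $\sigma(u)$ are uniformly small at large $|X|$. So the left side converges and the limit of $\Psi$ is nonzero. By lower semicontinuity of the remaining terms, this limit violates (S).

*Verification of (S).* Since $U$ is odd, even and odd $\Psi$ decouple.

For odd $\Psi$, the form in (S) exceeds
$$\langle\Psi',[\,|P|+f'(U)]\Psi'\rangle+\nu^2\langle\Psi,[\,|P|+\sigma(U)]\Psi\rangle .$$
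The first term is nonnegative. So is the second, by the analogue of (11) on the half-line, because $U>0$ for $X>0$ and $[\,|P|+\sigma(U)]U=0$. This holds for every $f$.

For even $\Psi$, let $\gamma$ be the bottom of the spectrum of $|P|+f'(U)$ on odd functions. By (8), the form is at least
$$\gamma\|\Psi'\|^2+\nu^3\|\Psi\|^2-\nu^2\int|\sigma(U)|\Psi^2 .$$
Keller's inequality [10] states that $-\partial_X^2-\mathcal V\ge-\frac{4}{3\sqrt3\pi}\int\mathcal V^{3/2}$ for $\mathcal V\ge0$. Apply it with $\mathcal V=\nu^2|\sigma(U)|/\gamma$. The factor $\nu^3$ cancels, so (S) follows from
$$\int|\sigma(U)|^{3/2}dX<\frac{3\sqrt3\pi}4\sqrt\gamma\approx4.08\sqrt\gamma.\tag{27}$$

For $f=-\sin(\pi u)/\pi$ we have $U=(2/\pi)\arctan X$ and $f'(U)=1-2/(1+X^2)$. The odd function $X/(1+X^2)$ is positive for $X>0$ and is annihilated by $|P|-2/(1+X^2)$. Hence $\gamma=1$. With $X=\tan t$, the integral in (27) equals
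$$2\int_0^{\pi/2}(\sin t/t)^{3/2}(\cos t)^{-1/2}dt .$$
The inequality $\sin t/t\le(2+\cos t)/3$ and convexity give $(\sin t/t)^{3/2}\le0.545+0.456\cos t$. The integrals of $(\cos t)^{-1/2}$ and $(\cos t)^{1/2}$ over $(0,\pi/2)$ are below $2.623$ and $1.199$. So the left side of (27) is below $3.96$. $\square$

In dimensional units $J_c$ gives (3), and $\delta_c\approx0.25(\lambda/L)^{1/3}$.

The first-order transition of Ref. [5] lies at $\delta\simeq(2\varepsilon|\ln\varepsilon|)^{1/2}/\pi$. As $\varepsilon\to0$ this falls inside the window of part (a), so the wall becomes linearly unstable first. The two leading-order expressions cross only near $L/\pi\lambda\sim10^6$, so there is no conflict with the numerical check in Ref. [5].

### E. Global stability

**Theorem 4.** *For fixed $0.955<|v|<1$ and sufficiently small $\varepsilon$, no planar state minimizes $G$.*

*Proof.* By Theorem 2, (9) and (14), the planar minimum is at least $(2+o(1))\varepsilon|\ln\varepsilon|/\pi$.

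For the competing state take $v>0$ and put $\sin^2\vartheta=2\delta$. Let $t$ be the distance from $y$ to the nearest multiple of $(3\pi/2)\tan\vartheta$. Define $\mathbf E=\nabla\phi$, where
$$\phi=x-2\sin^2\!\vartheta\,\min\{\max(x-t\cot\vartheta,0),\pi/4\}.$$
Then $\phi=0$ at $x=0$ and $\phi=\pi v$ at $x=\pi$. The field takes the values $(1,0)$ and $(\cos2\vartheta,\pm\sin2\vartheta)$, all of unit length. Per unit length of the strip there are:

- zigzag walls of total length $2/\sin\vartheta$, with field jump $2\sin\vartheta$;
- walls along $x$ of total length $1/(3\tan\vartheta)$, with field jump $2\sin2\vartheta$.

Continue $\phi-vx$ oddly across the contacts and smooth it on the scale $\varepsilon$. The first term of (6) is then $O(\varepsilon)$. For the second, use
$$\langle\mathbf E,|\nabla|\mathbf E\rangle=\frac1{4\pi}\iint\frac{|\mathbf E(\mathbf r+\mathbf h)-\mathbf E(\mathbf r)|^2}{|\mathbf h|^3}\,d^2h\,d^2r .$$
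For $\varepsilon\ll|\mathbf h|\ll1$, a wall with normal $\mathbf n$ and jump $\Delta$ contributes $\Delta^2|\mathbf h\cdot\mathbf n|$ per unit length to the integral of the numerator over $\mathbf r$. It therefore adds $\varepsilon\Delta^2|\ln\varepsilon|/2\pi+O(\varepsilon)$ to $G$ per unit length.

The ratio of $G$ to the planar minimum is thus asymptotically at most
$$2\sin\vartheta+\tfrac43\sin\vartheta\cos^3\vartheta\le\tfrac{10}3\sqrt{2\delta},$$
which is less than 1 for $\delta<0.045$. $\square$

### F. Comparison with local electrostatics

In the model of Ref. [3], $\Lambda$ is replaced by $-\partial_x^2$. In suitable units the wall obeys $U'^2=2W(U)$, and the stability form is
$$\int[f'(U)\Psi'^2+\nu^2\sigma(U)\Psi^2+(\Psi''-\nu^2\Psi)^2]\,dX .$$
For $\Psi=\exp(-\nu^2\sqrt{1+X^2})$ it equals $\nu^2\left(2-\int|\sigma(U)|dX\right)+O(\nu^4)$.

Suppose that $\sigma$ is strictly concave in $s=u^2$, as the conductivity in Eq. (1) of Ref. [3] is. Then $d\sigma/ds>1/2$ for $s<1$, and
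$$\sigma^2=\int_s^12|\sigma|\frac{d\sigma}{ds}\,ds>\int_s^1|\sigma|\,ds=2W .$$
Hence $\int|\sigma(U)|dX>\int U'dX=2$, and the form is negative for small $\nu$. Cutting off $\Psi$ at large $|X|$ shows that the two-domain state of Ref. [3] is unstable in sufficiently wide samples. The related failure of one-dimensional walls to minimize such local energies is studied in Ref. [11].

## IV. The Hall bar

We use the reduction of Ref. [3] for $\sigma_H\gg\sigma$. It requires the same electrostatic boundary conditions as above, now imposed across a bar of width $L$. This is an additional model assumption.

In dimensional units the condition $j_y=0$ reads
$$\sigma(|E_y|)E_y-D\partial_y\rho=\sigma_HE_x .$$
This is (5) with $\sigma_HE_x$ in place of $j$. The mean current along the bar is $\bar j_x=\sigma_H\bar E_y$, because the Hall diffusion term averages to zero when $\rho$ vanishes at both edges. Equation (2) therefore gives
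$$E_x\simeq-\frac{\kappa DE_0}{2\pi L\sigma_H}\tan\frac{\pi\bar j_x}{2\sigma_HE_0}.\tag{28}$$
The residual resistivity is $-\kappa D/(4L\sigma_H^2)$ for every N-shaped characteristic.

## V. Conclusions

With Coulomb electrostatics, the differential conductivity of a stable planar domain state is negative and is never exponentially small. In a wide strip the residual conductivity tends to $-\kappa D/4L$, and the $I(V)$ curve follows (2). Apart from the domain field $E_0$, neither depends on the shape of the characteristic. A measurement in this regime would therefore give the diffusion coefficient directly.

The curve ends at the current (3), beyond which lies a voltage window with no stable planar state. The boundary of global stability, left open in Ref. [5], does not approach $E_0L$ in wide strips. It stays at or below $0.955E_0L$.

These results have several limits. We have verified the short-wave condition (S) only for the sine characteristic; for others, (27) is a sufficient test. Theorems 1, 2, 4 and parts (a) and (b) of Theorem 3 do not use (S). We have not determined the pattern that replaces the planar state, or the exact boundary of global stability. Finally, the model assumes a local current–field relation and plate contacts, and it omits the curvature of a real disc, which adds a photocurrent [12].

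## References

[1] R. G. Mani et al., Nature **420**, 646 (2002); M. A. Zudov et al., Phys. Rev. Lett. **90**, 046807 (2003).

[2] A. V. Andreev, I. L. Aleiner and A. J. Millis, Phys. Rev. Lett. **91**, 056803 (2003).

[3] A. F. Volkov and V. V. Pavlovskii, Phys. Rev. B **69**, 125305 (2004); cond-mat/0305562.

[4] S. I. Dorozhkin, I. A. Dmitriev and A. D. Mirlin, Phys. Rev. B **84**, 125448 (2011).

[5] I. A. Dmitriev, M. Khodas, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **111**, 206801 (2013).

[6] A. Auerbach, I. Finkler, B. I. Halperin and A. Yacoby, Phys. Rev. Lett. **94**, 196801 (2005).

[7] J. Carr, M. E. Gurtin and M. Slemrod, Arch. Ration. Mech. Anal. **86**, 317 (1984).

[8] X. Cabré, G. Csató and A. Mas, arXiv:2404.06462.

[9] X. Cabré and J. Solà-Morales, Commun. Pure Appl. Math. **58**, 1678 (2005).

[10] J. B. Keller, J. Math. Phys. **2**, 262 (1961).

[11] W. Jin and R. V. Kohn, J. Nonlinear Sci. **10**, 355 (2000); R. Ignat and R. Moser, arXiv:2508.13753.

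[12] I. Finkler, B. I. Halperin, A. Auerbach and A. Yacoby, J. Stat. Phys. **125**, 1093 (2006).
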